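\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\vH}{\mathcal{H}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\vU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand\Step[1]{\par\medskip\noindent\textit{#1}.\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
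\numberwithin{equation}{section}

\title[A virial proof of Rellich's theorem]{A virial proof of Rellich's
theorem for $N$-body Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Rellich theorem of Ito and Skibsted for
generalized $N$-body Schr\"odinger operators, with singular potentials and
hard cores allowed. The theorem is deduced from the Mourre estimate by
differentiating one scalar function, formed from the resolvent of the
conjugate operator.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Let $N$ charged particles move in $\R^d$, $d\ge2$, in the field of nuclei
fixed at $y_1,\dots,y_\nu$. Their Hamiltonian is
\begin{equation}\label{eq:atom}
 H=\sum_{j=1}^N\Big(-\frac1{2m_j}\Delta_{x_j}
 +\sum_{k=1}^\nu\frac{q_jq^k}{|x_j-y_k|}\Big)
 +\sum_{1\le i<j\le N}\frac{q_iq_j}{|x_i-x_j|}.
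\end{equation}
The nuclei may occupy a bounded open set $\Theta\subset\R^d$, so $H$ acts on
$\vH=L^2(\Omega)$, $\Omega=(\R^d\setminus\overline\Theta)^N$, with the
Dirichlet boundary condition. The thresholds of $H$ are the eigenvalues of its
proper subsystems.

Put $B_n=\{x\in\Omega\mid |x|<n\}$. The Besov space $B_0^*$ consists of the
functions $\phi$ for which $\|1_{B_n}\phi\|^2$ is finite and $o(n)$ as
$n\to\infty$. We shall only need the weaker requirement
\begin{equation}\label{eq:growth}
 \liminf_{n\to\infty}\,n^{-1}\|1_{B_n}\phi\|^2=0.
\end{equation}

\begin{proposition}\label{prop:atom}
Let $H$ be given by \eqref{eq:atom}, and let $E\in\R$ not be a threshold. A
solution of $H\phi=E\phi$ which obeys the Dirichlet boundary condition and
\eqref{eq:growth} is square integrable.
\end{proposition}

Results of this kind originate with Rellich \cite{Re}, and for one-body
problems the sharp space $B_0^*$ appears in \cite{AH}. Isozaki \cite{Is}
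treated smooth $N$-body potentials and $\phi\in\inp{x}^{s}L^2$, $s<1/2$. The
$N$-body theorem for $B_0^*$, including singular potentials and hard cores, is
due to Ito and Skibsted \cite{IS2}. Adachi, Itakura, Ito and Skibsted
\cite{AIIS} gave a second proof. It covers rougher potentials and also yields
exponential decay, two matters which we do not pursue.

Both of these proofs take the Mourre estimate of \cite{IS1} as an input. They
transfer it from the conjugate operator $A$ to a radial velocity operator $B$,
and use a smooth sign function of $B$ multiplied by regularized spatial
weights. The resulting commutators are expanded by means of almost analytic
extensions. In \cite{IS2} the argument is run twice, first to reach
$\inp{x}^{1/4}L^2$ and then to reach $L^2$.

We start from the same Mourre estimate but stay with $A$. No operator $B$,
spatial weight, almost analytic extension or iteration is needed. We prove
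that for small $\epsilon>0$ and all $u\in\vD(H)$
\begin{equation}\label{eq:key}
 \|(1+\i\epsilon A)^{-1}u\|^2\le
 C\big(\epsilon^{-1}\|u\|\,\|(H-E)u\|+\|(H-E)u\|^2+\|\Pi u\|^2\big).
\end{equation}
Here $\Pi$ is the orthogonal projection onto a finite dimensional subspace of
$\Cc(\Omega)$, and neither $C$ nor $\Pi$ depends on $\epsilon$ or $u$. The
point is that $\|u\|$ enters only through a product. If $u$ is a solution
$\phi\in B_0^*$ cut off at radius $n$, then $\|u\|=o(n^{1/2})$ and
$\|(H-E)u\|=o(n^{-1/2})$, so the product tends to zero. The theorem follows by
letting $n\to\infty$ and then $\epsilon\to0$.

The ideas behind \eqref{eq:key} have a history. That a positive commutator
with a bounded operator yields such product bounds is the Putnam--Kato
argument, see \cite{Ka}. Bounded functions of $A$ were combined with the Mourre
estimate by Gol\'enia and Jecko \cite{GJ} and by G\'erard \cite{Ge} to prove
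limiting absorption principles. Bounded increasing regularizations of $A$, like
the arctangent below, were used for $L^2$-eigenstates by Cattaneo, Graf and
Hunziker \cite{CGH}. Differentiating in a regularization parameter is in the
spirit of Mourre's method \cite{Mo}. What we add is the observation that the
sharp Rellich theorem reduces to \eqref{eq:key}, and a derivation of
\eqref{eq:key} from an exact resolvent identity. No result of \cite{IS2} or
\cite{AIIS} is used, and neither is any limiting absorption principle.

\subsection{Generalized $N$-body models}\label{subsec:model}

The setting is that of \cite{IS1,IS2}. Let $\bX$ be a finite dimensional
Euclidean space, and let $\{\bX_a\}_{a\in\vA}$ be a finite family of subspaces,
stable under intersection and containing $\bX_{a_{\min}}=\bX$ and
$\bX_{a_{\max}}=\{0\}$. Denote by $x_a$ and $x^a$ the components of $x\in\bX$
in $\bX_a$ and $\bX^a=\bX_a^\perp$, and write $b\subset a$ if
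$\bX^b\subset\bX^a$. Each $b\ne a_{\min}$ carries an open set
$\Omega_b\subset\bX^b$ with compact (possibly empty) complement, and a
potential $V_b$ on $\Omega_b$.

\begin{cond}\label{cond:V}
Each $V_b$ is a sum $V_b^{(1)}+V_b^{(2)}$ of real-valued terms such that:
\begin{enumerate}
\item $V_b^{(1)}$ is smooth on $\overline{\Omega_b}$, and for some $\delta>0$
one has $\partial^\alpha V_b^{(1)}(y)=O(|y|^{-\delta-|\alpha|})$ for all
$\alpha$;
\item $V_b^{(2)}$ has bounded support and is compact as a map
$H_0^1(\Omega_b)\to H_0^1(\Omega_b)^*$.
\end{enumerate}
\end{cond}

For $a\neq a_{\min}$ put
\[
 \Omega^a=\{x\in\bX^a\mid x^b\in\Omega_b\text{ whenever }
 a_{\min}\ne b\subset a\},\qquad
 H^a=-\tfrac12\Delta+\sum_{a_{\min}\ne b\subset a}V_b(x^b).
\]
The operator $H^a$ is self-adjoint and bounded below on $L^2(\Omega^a)$, with
form domain $H_0^1(\Omega^a)$. Let $H^{a_{\min}}=0$ on $\C$. We write
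$H=H^{a_{\max}}$, $\Omega=\Omega^{a_{\max}}$ and $\vH=L^2(\Omega)$. The set
$\vT$ of thresholds consists of the eigenvalues of the operators $H^a$ with
$a\ne a_{\max}$.

Call a smooth function $w$ \emph{of class} $\vV$ if
$\partial^\alpha(x\cdot\nabla)^kw$ is bounded for all $\alpha$ and $k$. The
Graf vector field (\cite{Gr}, see \cite{IS1}) is a smooth real vector field
$\omega_1$ on $\bX$ with symmetric derivative. There is $\rho>0$ such that its
rescalings $\omega(x)=R\,\omega_1(x/R)$, $R>1$, satisfy
\begin{subequations}
\begin{align}
 &\omega(x)^b=0\quad\text{if }|x^b|<\rho R,\label{eq:graf1}\\
 &\text{the components of $\omega(x)-x$ are of class $\vV$.}\label{eq:graf2}
\end{align}
\end{subequations}
We always take $R$ so large that, for every $b$, the open ball of radius
$\rho R$ in $\bX^b$ contains $\bX^b\setminus\Omega_b$ and the support of
$V_b^{(2)}$. With $p=-\i\nabla$, the conjugate operator and its formal
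commutator $M=\i[H,A]$ are
\begin{equation}\label{eq:AM}
 A=\tfrac12(\omega\cdot p+p\cdot\omega),\qquad
 M=p\cdot(D\omega)p-\tfrac14\Delta\dv\omega
 -\sum_{b}\omega\cdot\nabla V_b^{(1)}.
\end{equation}
The latter is a bounded symmetric form on $H^1_0(\Omega)$. We quote the Mourre
estimate from \cite{IS1}; see also \cite[Theorem 2.4]{Gri}.

\begin{lemma}[\cite{IS1}]\label{lem:mourre}
Assume Condition \ref{cond:V} and let $E\in\R\setminus\vT$. For every
sufficiently large $R$ there are $\sigma>0$, a neighbourhood $\vU$ of $E$ and a
compact self-adjoint operator $K$ on $\vH$ such that
\[
 f(H)Mf(H)\ge f(H)(\sigma-K)f(H)\quad\text{for all real }f\in\Cc(\vU).
\]
\end{lemma}

\subsection{Rellich's theorem in the generalized framework}

Fix a real $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $\chi_n(x)=\chi(|x|/n)$ for real $n\ge1$. A function
$\phi$ on $\Omega$ is a \emph{generalized Dirichlet eigenfunction} with
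eigenvalue $E$ if $\chi_n\phi\in H_0^1(\Omega)$ for all $n$ and $(H-E)\phi=0$
as a distribution on $\Omega$.

\begin{thm}\label{thm:main}
Assume Condition \ref{cond:V} and let $E\in\R\setminus\vT$. If a generalized
Dirichlet eigenfunction $\phi$ with eigenvalue $E$ obeys \eqref{eq:growth}, in
particular if $\phi\in B_0^*$, then $\phi\in\vH$.
\end{thm}

For $\phi\in B_0^*$ this is the main theorem of \cite{IS2}. Proposition
\ref{prop:atom} is the special case where $\bX=(\R^d)^N$ has the metric
$\sum_jm_j|x_j|^2$ and the family of subspaces is generated by $\{x_j=0\}$ and
$\{x_i=x_j\}$. Indeed a Coulomb potential is the sum of a smooth tail and a
compactly supported function which lies in $L^r(\R^d)$ for $d/2<r<d$, and the
latter is form compact.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $E\in\R\setminus\vT$ and $R$ as in Lemma \ref{lem:mourre}, and put
$L=H-E$. Choose $\mu$ with $H+\mu\ge1$. We give $\vH^1=H_0^1(\Omega)$ and its
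dual $\vH^{-1}$ the norms $\|v\|_{\pm1}=\|(H+\mu)^{\pm1/2}v\|$, which are
equivalent to the Sobolev norms. Inner products are linear in the second entry.
Constants $C$ may change from line to line, but they do not depend on
$u,v,s,\epsilon$ or $n$.

Our tool is the resolvent
\[
 J_s=(1+\i sA)^{-1},\qquad J_s^*=J_{-s}\qquad(s\in\R).
\]
The next lemma says that it can be commuted with $L$ and $M$ as formal algebra
suggests. The routine verification is given in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:J}
The operator $A$ is essentially self-adjoint on $\Cc(\Omega)$. There is $s_0>0$
such that the operators $J_s$, $|s|\le s_0$, are uniformly bounded on $\vH^1$
and on $\vH^{-1}$. Moreover $M_2=\i[M,A]$ belongs to $\vB(\vH^1,\vH^{-1})$, and
in this space
\begin{equation}\label{eq:comm}
 LJ_s-J_sL=-sJ_sMJ_s,\qquad MJ_s-J_sM=-sJ_sM_2J_s\qquad(|s|\le s_0).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
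For $u\in\vD(H)$ and $0<s\le s_0$ let
\[
 v_s=J_su,\qquad q(s)=s\inp{v_s,Mv_s}.
\]
We bound $q$ from below in Step I and from above in Step II, which gives
\eqref{eq:key}. The function $\phi$ enters only in Step III.

\Step{Step I (lower bound)}
Let $P$ be the spectral projection of $H$ for a compact interval in $\vU$
having $E$ as an interior point. Lemma \ref{lem:mourre} gives
$P(M+K)P\ge\sigma P$. For $v\in\vH^1$ the spectral theorem gives
$\|Pv\|_1\le C\|Pv\|$ and $\|(1-P)v\|_1\le C\|Lv\|_{-1}$. Since $M+K$ is a
bounded form on $\vH^1$, it follows that for some $\gamma>0$
\[
 \inp{v,(M+K)v}\ge\sigma\|Pv\|^2-C\|v\|_1\|(1-P)v\|_1
 \ge3\gamma\|v\|_1^2-C\|v\|_1\|Lv\|_{-1}.
\]
As $K$ is compact, there is an orthogonal projection $\Pi$ onto a finite
dimensional subspace of $\Cc(\Omega)$ with $\|K(1-\Pi)\|\le\gamma$. Then
\begin{equation}\label{eq:mourre2}
 \inp{v,Mv}\ge2\gamma\|v\|_1^2-C\|v\|_1\big(\|Lv\|_{-1}+\|\Pi v\|\big).
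\end{equation}

We apply this to $v=v_s$. By \eqref{eq:comm} and the definition of $J_s$,
\[
 Lv_s=J_sLu-sJ_sMv_s,\qquad \Pi v_s=\Pi u-\i s\Pi Av_s.
\]
Here $\Pi A$ is bounded, so
$\|Lv_s\|_{-1}+\|\Pi v_s\|\le\|Lu\|+\|\Pi u\|+Cs\|v_s\|_1$. Inserting this in
\eqref{eq:mourre2} we find $\epsilon_0\in(0,s_0]$, independent of $u$, such
that
\begin{equation}\label{eq:lower}
 q(s)\ge\gamma s\|v_s\|_1^2-Cs\big(\|Lu\|^2+\|\Pi u\|^2\big)
 \qquad(0<s\le\epsilon_0).
\end{equation}

\Step{Step II (upper bound)}
Abbreviate $J=J_s$ and $v=v_s$. The resolvent identity reads
$sJ_s-tJ_t=(s-t)J_sJ_t$. It shows that $J_s$ is $C^1$ in $s>0$ with values in
$\vB(\vH^1)$, with $(sJ_s)'=J_s^2$. For $t=-s$ it gives $J+J^*=2J^*J$. Thus
\[
 s\,\partial_sv=(J-1)v,\qquad J^*u=(2J^*-1)v,
\]
and therefore
\[
 q'(s)=\Re\inp{(2J-1)v,Mv}=\Re\inp{J^*u,Mv}+2\Re\inp{(J-J^*)v,Mv}.
\]
The two terms on the right are evaluated by the two formulas \eqref{eq:comm}:
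\begin{align*}
 s\Re\inp{J^*u,Mv}&=\Re\inp{u,(JL-LJ)u}=\Re\inp{Lu,(J^*-J)u},\\
 \Re\inp{(J-J^*)v,Mv}&=\Re\inp{v,(MJ-JM)v}=-s\Re\inp{v,JM_2Jv}.
\end{align*}
Since $J^*-J=2\i sA(1+s^2A^2)^{-1}=2\i s\,\partial_s\arctan(sA)$, we arrive at
the virial identity
\begin{equation}\label{eq:virial}
 \frac{\d}{\d s}\Big(q(s)-2\Re\inp{Lu,\i\arctan(sA)u}\Big)
 =-2s\Re\inp{v_s,J_sM_2J_sv_s}.
\end{equation}
The bracket on the left tends to $0$ as $s\to0$, because $\|v_s\|_1\le
C\|u\|_1$ and $\arctan(sA)\to0$ strongly. The right-hand side is at most
$Cs\|v_s\|_1^2$. Integrating, and using $|\arctan|\le\pi/2$, we get
\begin{equation}\label{eq:upper}
 q(s)\le\pi\|u\|\,\|Lu\|+C\int_0^st\|v_t\|_1^2\,\d t.
\end{equation}

For $0<\epsilon\le\epsilon_0$ let $m=\sup_{0<s\le\epsilon}s\|v_s\|_1^2$, which
is finite. By \eqref{eq:lower} and \eqref{eq:upper}
\[
 \gamma m\le\pi\|u\|\,\|Lu\|+C\epsilon\big(\|Lu\|^2+\|\Pi u\|^2\big)
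 +C\epsilon m.
\]
After decreasing $\epsilon_0$ we can absorb the last term into the left-hand
side. As $\epsilon\|J_\epsilon u\|^2\le m$, this proves \eqref{eq:key} for all
$0<\epsilon\le\epsilon_0$.

\Step{Step III (conclusion)}
Let $u_n=\chi_n\phi\in\vH^1$. The equation for $\phi$ gives
\[
 Lu_n=-\dv(\phi\nabla\chi_n)+\tfrac12(\Delta\chi_n)\phi
 =-\nabla\chi_n\cdot\nabla u_{2n}-\tfrac12(\Delta\chi_n)u_{2n}.
\]
By the first expression
$\|u_n\|_1=\|(L+E+\mu)u_n\|_{-1}\le C\|1_{B_{2n}}\phi\|$. By the second,
$u_n\in\vD(H)$ and
$\|Lu_n\|\le Cn^{-1}\|u_{2n}\|_1\le Cn^{-1}\|1_{B_{4n}}\phi\|$. Hence
\[
 \|u_n\|\,\|Lu_n\|+\|Lu_n\|^2\le Cn^{-1}\|1_{B_{4n}}\phi\|^2,
\]
and by \eqref{eq:growth} this tends to zero along some sequence $n\to\infty$.
For large $n$ the vector $\Pi u_n$ is independent of $n$; call it $\Pi\phi$.
Now \eqref{eq:key} yields
\[
 \liminf_{n\to\infty}\|J_\epsilon u_n\|\le C\|\Pi\phi\|
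 \qquad(0<\epsilon\le\epsilon_0).
\]
If $g\in\Cc(\Omega)$, then
$\inp{g,\phi}=\inp{g,u_n}=\inp{(1-\i\epsilon A)g,J_\epsilon u_n}$ for large
$n$. Consequently
\[
 |\inp{g,\phi}|\le C\|\Pi\phi\|\,\|g-\i\epsilon Ag\|.
\]
Letting $\epsilon\to0$ we obtain $|\inp{g,\phi}|\le C\|\Pi\phi\|\,\|g\|$ for
all $g\in\Cc(\Omega)$. This means that $\phi\in\vH$.
\end{proof}

\appendix

\section{The resolvent of $A$}\label{sec:app}

We prove Lemma \ref{lem:J}. The arguments are standard, cf.\
\cite[Appendix A]{IS1}.

\Step{Boundedness}
By \eqref{eq:graf2} all derivatives of $\omega$ of positive order are bounded.
Hence $\omega$ has a global flow $\Phi_t$ on $\bX$. If $j_t$ denotes its
Jacobian, then $D\Phi_t$ and $\nabla\log j_t$ are bounded uniformly for
$|t|\le1$. By \eqref{eq:graf1} the flow does not change $x^b$ when
$|x^b|<\rho R$. So it preserves each set $\{x\mid x^b\notin\Omega_b\}$, and
therefore it preserves $\Omega$.

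It follows that $W_tg=j_t^{1/2}\,g\circ\Phi_t$ defines a unitary group on $\vH$
leaving $\Cc(\Omega)$ invariant. By the chain rule
$\|W_tg\|_1\le C\e^{\beta|t|}\|g\|_1$ for some $\beta>0$. Thus $W_t$ is a
$C_0$-group on both $\vH$ and $\vH^1$, with generator equal to $\i A$ on
$\Cc(\Omega)$. A dense invariant subspace of the domain of a generator is a
core \cite[Proposition II.1.7]{EN}, so $\Cc(\Omega)$ is a core in both spaces.
In particular $A$ is essentially self-adjoint. For $|s|\le s_0:=1/(2\beta)$ the
formula
\[
 J_s=\int_0^\infty\e^{-t}W_{-st}\,\d t
\]
shows that $J_s$ is uniformly bounded on $\vH^1$, and then by duality on
$\vH^{-1}$. By the core property $(1+\i sA)\Cc(\Omega)$ is dense in $\vH^1$ for
these $s$.

\Step{Commutators on test functions}
For $T\in\vB(\vH^1,\vH^{-1})$ we read $\i[T,A]$ as the form
$\i\inp{g,TAh}-\i\inp{Ag,Th}$, $g,h\in\Cc(\Omega)$. For $T=V_b^{(2)}$ it equals
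\[
 \int V_b^{(2)}(x^b)\dv(\bar gh\,\omega)\,\d x.
\]
This is zero, since by \eqref{eq:graf1} the divergence involves only the
variable $x_b$ near the support of $V_b^{(2)}$. Direct computation for the
remaining terms of $L$ gives $\i[L,A]=M$, with $M$ as in \eqref{eq:AM}.

The functions of class $\vV$ on $\Omega$ form an algebra which is stable under
$\partial_j$ and $x\cdot\nabla$, and so by \eqref{eq:graf2} under
$\omega\cdot\nabla$. It contains the entries of $D\omega$. By Condition
\ref{cond:V} it also contains
\[
 \omega\cdot\nabla V_b^{(1)}
 =x^b\cdot\nabla V_b^{(1)}+(\omega-x)\cdot\nabla V_b^{(1)}.
\]
Thus $M$ is a second order differential operator with coefficients of class
$\vV$. The same is true of $M_2=\i[M,A]$, because
\[
 \i[w,A]=-\omega\cdot\nabla w,\qquad
 \i[p_j,A]=(\partial_j\omega)\cdot p-\tfrac\i2\partial_j\dv\omega.
\]
Every such operator is bounded from $\vH^1$ to $\vH^{-1}$.

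\Step{The formulas \eqref{eq:comm}}
Let $(T,T')$ be $(L,M)$ or $(M,M_2)$. For $g,h\in\Cc(\Omega)$
\[
 \inp{(1-\i sA)g,Th}-\inp{g,T(1+\i sA)h}=-s\inp{g,T'h}.
\]
This is the identity $TJ_s-J_sT=-sJ_sT'J_s$ tested between $(1-\i sA)g$ and
$(1+\i sA)h$. Both families of vectors are dense in $\vH^1$, so the identity
holds in $\vB(\vH^1,\vH^{-1})$. \qed

\end{document}
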